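\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Form}{\mathsf{Form}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\luk}{\textup{\L}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ax}[1]{(\mathrm{#1})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of completeness for \L ukasiewicz modal systems]{A short proof of the truth lemma and of completeness for \L ukasiewicz modal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hansoul and Teheux that, in the canonical model of a modal \L ukasiewicz logic, the value of a formula at a world is the value that this world assigns to it. Doubling and squaring turn any failure of the theorem into a disagreement between $0$ and $1$, which is ruled out by compactness. The proof needs neither the theory of MV-algebras nor the infinite family of axioms used in the original argument. Local and global strong completeness follow, both for the finitely-valued systems and for the $[0,1]$-valued system with an infinitary rule.
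\end{abstract}

\maketitle

\section{Introduction}

Kripke semantics and \L ukasiewicz logic combine in a natural way: formulas take values in $[0,1]$ at each world, and $\square$ is read as an infimum over the accessible worlds. Models of this kind go back at least to Ostermann \cite{Ost}. Hansoul and Teheux \cite{HT06} built a canonical model for this semantics. Their central result is its \emph{truth lemma} \cite[Proposition 5.5]{HT06}, from which they derive completeness for the finitely-valued logics and for an infinitary system \cite[Theorem 6.1 and Proposition 6.8]{HT06}. An expanded account appeared in \cite{HT13}.

The difficulty lies in showing that if $\phi$ has value at least $r$ at all successors of a canonical world $u$, then $u(\square\phi)\geq r$. In \cite{HT06} a dyadic threshold term reduces this to the case $r=1$. That case is not finitary, since a formula can have value $1$ under all assignments that satisfy a theory without belonging to the theory. The proof therefore passes to a quotient of the Lindenbaum algebra, describes the intersection of its maximal filters by means of infinitely great elements, and carries this description across $\square$ with an infinite family of axioms included for the purpose. Bou, Esteva, Godo and Rodr\'iguez \cite[Section 5]{BEGR} gave another completeness proof, which is confined to finitely many truth values. The recent truth lemma of Jankovec and Poiger \cite{JP} for pointed modal Abelian logic again relies on dyadic threshold terms and on a description of the radical.

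The observation behind this paper is that a counterexample can be normalized at \emph{both} ends. We may assume not only that $\phi$ has value $1$ at all successors of $u$, but also that $u(\square\phi)=0$. It is then enough to know that $\phi$ is \emph{positive} at all successors, and positivity does have a finitary consequence: by compactness, $u$ satisfies $\square(\phi\oplus\cdots\oplus\phi)$ for a long enough sum. This contradicts $u(\square\phi)=0$. The quotient algebras, the radical and the extra axioms all disappear, and the finitely-valued and infinitely-valued logics are handled together.

The canonical model, and the idea of moving compositions of $x\oplus x$ and $x\odot x$ across $\square$, are those of \cite{HT06}. Our two main lemmas are elementary and we claim no novelty for them. Lemma \ref{lem:sep} is a two-point form of the threshold terms of \cite{Ost}, and Lemma \ref{lem:compact} is a standard compactness property of \L ukasiewicz logic. What we contribute is the way they are combined. The infinite family of axioms is removed in \cite{HT06} only in the finitely-valued case. It is also absent from the summary of \cite{HT13} given by Diaconescu, Metcalfe and Schn\"uriger \cite[Section 2.3]{DMS}, so we claim no priority for the statement that the infinitary system can do without it.

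Section \ref{sect:sem} recalls the semantics and proves the separation lemma. Section \ref{sect:log} introduces the logics and proves the compactness lemma. The truth lemma is the subject of Section \ref{sect:can}, and the completeness theorems are derived in Section \ref{sect:compl}. We end with two remarks on the scope of the argument.

\section{Relational semantics}\label{sect:sem}

The set $\Form$ of formulas is generated from an infinite set $\Prop$ of variables by $\neg$, $\oplus$ and $\square$. We write $\phi\to\psi$ for $\psi\oplus\neg\phi$, $\phi\odot\psi$ for $\neg(\neg\phi\oplus\neg\psi)$, $\phi\leftrightarrow\psi$ for $(\phi\to\psi)\odot(\psi\to\phi)$, and $\phi^m$ for $\phi\odot\cdots\odot\phi$ with $m$ factors. On $[0,1]$ we put $\neg x=1-x$ and $x\oplus y=\min(1,x+y)$. Thus $x\odot y=\max(0,x+y-1)$, and $x\to y=1$ exactly when $x\leq y$. Let $\luk_n=\{0,\frac1n,\ldots,1\}$ for a positive integer $n$, and let $\luk_\infty=[0,1]$.

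\begin{defn}
A \emph{model} $\langle W,R,\Val\rangle$ consists of a set $W$, a relation $R\subseteq W\times W$ and a map $\Val:\Prop\times W\to[0,1]$. It is \emph{$\luk_n$-valued} if $\Val$ takes its values in $\luk_n$. We extend $\Val$ to $\Form$ by computing $\neg$ and $\oplus$ at each world and setting
\[
\Val(\square\phi,w)=\bigwedge_{w'\in Rw}\Val(\phi,w'),
\]
where $Rw=\{w'\mid (w,w')\in R\}$ and $\bigwedge\emptyset=1$. A world $w$ \emph{satisfies} $\phi$ if $\Val(\phi,w)=1$, and $\phi$ is \emph{true} in the model if all worlds satisfy it.
\end{defn}

We allow $W$ to be empty, which has no effect on semantic consequence. The \emph{doubling} and \emph{squaring} terms are
\[
d(x)=x\oplus x=\min(1,2x),\qquad s(x)=x\odot x=\max(0,2x-1).
\]
We denote their $j$-th iterates by $d^j$ and $s^j$, and the set of all finite compositions of $d$ and $s$ by $\cT$. These terms are applied both to numbers and to formulas. Each $\tau\in\cT$ is continuous and nondecreasing and fixes $1$. Like every function with these three properties, it satisfies
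\begin{equation}\label{eq:inf}
\tau\Bigl(\bigwedge X\Bigr)=\bigwedge\tau(X)\qquad\text{for all } X\subseteq[0,1].
\end{equation}

\begin{lem}[Separation]\label{lem:sep}
If $0\leq x<y\leq1$, there is a $\tau\in\cT$ with $\tau(x)=0$ and $\tau(y)=1$.
\end{lem}

\begin{proof}
If $y\leq\frac12$, apply $d$ to both numbers. If $x\geq\frac12$, apply $s$ to both. Either step doubles $y-x$, so after finitely many steps we have $x<\frac12<y$. Now $s$ sends $x$ to $0$ and $y$ to a positive number, and a large enough iterate of $d$ sends these to $0$ and $1$.
\end{proof}

\section{Theories and modal logics}\label{sect:log}

An \emph{assignment} is a map $v:\Form\to[0,1]$ that preserves $\neg$ and $\oplus$. Its values on the variables and on the formulas $\square\phi$ are arbitrary and determine it. Hence the assignments form a power of $[0,1]$, which is a compact space, and $v\mapsto v(\phi)$ is continuous for each $\phi$. An \emph{$\luk_n$-tautology} is a formula that has value $1$ under all $\luk_n$-valued assignments. For $n=\infty$ we just say \emph{tautology}.

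\begin{defn}
A \emph{theory} is a set $\Sigma$ of formulas that contains the tautologies and is closed under \emph{modus ponens}. We denote by $W_\Sigma$ the set of assignments that give the value $1$ to all members of $\Sigma$. A theory is \emph{normal} if it is closed under necessitation (from $\phi$ infer $\square\phi$) and contains all formulas of the forms
\begin{align*}
\ax{K}\quad&\square(\phi\to\psi)\to(\square\phi\to\square\psi),\\
\ax{D}\quad&\square(\phi\oplus\phi)\leftrightarrow(\square\phi\oplus\square\phi),\\
\ax{S}\quad&\square(\phi\odot\phi)\leftrightarrow(\square\phi\odot\square\phi).
\end{align*}
\end{defn}

The \emph{modal many-valued logics} of \cite{HT06} are the normal theories that are also closed under substitution and contain, for every $m\geq1$, the scheme
\[
(\mathrm{A}_m)\quad\square(\phi\oplus\phi^m)\leftrightarrow(\square\phi\oplus(\square\phi)^m).
\]
The propositional part is specified there by an axiomatic base of \L ukasiewicz logic. This amounts to the same thing, since such a base yields exactly the tautologies by substitution and \emph{modus ponens}, and a base of the $(n+1)$-valued logic yields exactly the $\luk_n$-tautologies. This classical, non-modal completeness theorem (see \cite{Chang} and \cite[Chapters 4 and 8]{CDM}) is needed only to match the two definitions.

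\begin{lem}[Compactness]\label{lem:compact}
Let $\Sigma$ be a theory. If $v(\phi)>0$ for all $v\in W_\Sigma$, then $d^j(\phi)\in\Sigma$ for some $j$.
\end{lem}

\begin{proof}
The tautology $\sigma\to(\sigma'\to(\sigma\odot\sigma'))$ shows that $\Sigma$ is closed under $\odot$. So the family of closed sets $\{v\mid v(\sigma)=1,\ v(\phi)=0\}$, for $\sigma\in\Sigma$, is closed under finite intersections. Its intersection is empty by hypothesis, so one of its members is empty. For the corresponding $\sigma$, the continuous function $1-v(\sigma)+v(\phi)$ is positive on all assignments, hence at least $2^{-j}$ for some $j$. Therefore
\[
v(s^j(\sigma))=\max\bigl(0,\,1-2^j(1-v(\sigma))\bigr)\leq\min\bigl(1,\,2^jv(\phi)\bigr)=v(d^j(\phi))
\]
for all $v$. Thus $s^j(\sigma)\to d^j(\phi)$ is a tautology, and its antecedent is in $\Sigma$.
\end{proof}

\section{The canonical model}\label{sect:can}

\begin{defn}
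The \emph{canonical model} of a normal theory $\bL$ is $\cM_\bL=\langle W_\bL,R_\bL,\Val_\bL\rangle$, where $\Val_\bL(p,u)=u(p)$ and
\[
(u,v)\in R_\bL\quad\text{if and only if}\quad u(\square\psi)=1\text{ implies }v(\psi)=1\text{ for all }\psi\in\Form.
\]
\end{defn}

The members of $W_\bL$ are the assignments that factor through the Lindenbaum algebra of $\bL$. So for a modal many-valued logic this is the model of \cite{HT06}, and the next theorem contains \cite[Proposition 5.5]{HT06}.

\begin{thm}[Truth lemma]\label{thm:truth}
If $\bL$ is a normal theory, then $\Val_\bL(\phi,u)=u(\phi)$ for all $\phi\in\Form$ and $u\in W_\bL$.
\end{thm}

\begin{proof}
By induction on formulas, it suffices to fix $u\in W_\bL$ and show that the maps
\[
f(\phi)=u(\square\phi)\qquad\text{and}\qquad g(\phi)=\bigwedge_{v\in R_\bL u}v(\phi)
\]
are equal. Both commute with every $\tau\in\cT$: the first by $\ax{D}$ and $\ax{S}$, the second by \eqref{eq:inf}. If they differ at some $\phi$, Lemma \ref{lem:sep} therefore gives a formula $\psi=\tau(\phi)$ with $\{f(\psi),g(\psi)\}=\{0,1\}$. By the definition of $R_\bL$, if $f(\psi)=1$ then $g(\psi)=1$. Hence $f(\psi)=0$ and $g(\psi)=1$.

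The set $\Sigma=f^{-1}(1)$ contains $\bL$ by necessitation and is closed under \emph{modus ponens} by $\ax{K}$. So it is a theory, and $W_\Sigma=R_\bL u$. Since $g(\psi)=1$, Lemma \ref{lem:compact} gives $d^j(\psi)\in\Sigma$ for some $j$. But then
\[
1=f(d^j(\psi))=d^j(f(\psi))=d^j(0)=0,
\]
which is absurd.
\end{proof}

\section{Completeness results}\label{sect:compl}

\begin{defn}\label{def:deduction}
Let $n$ be a positive integer or $\infty$. The system $\mathsf{S}_n$ has as axioms the $\luk_n$-tautologies and the instances of $\ax{K}$, $\ax{D}$ and $\ax{S}$. Its rules are \emph{modus ponens}, necessitation and, only when $n=\infty$,
\[
\ax{Inf}\quad\frac{\phi\oplus\phi,\quad\phi\oplus\phi^2,\quad\phi\oplus\phi^3,\quad\ldots}{\phi}.
\]
We write $\Gamma\vdash^g_n\phi$ (\emph{global} deducibility) if $\phi$ lies in the least set that contains $\Gamma$ and the axioms and is closed under the rules. The \emph{theorems} of $\mathsf{S}_n$ are the formulas obtained in this way from $\Gamma=\emptyset$. We write $\Gamma\vdash^\ell_n\phi$ (\emph{local} deducibility) if $\phi$ lies in the least set that contains $\Gamma$ and the theorems and is closed under the rules other than necessitation.
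\end{defn}

In \cite{HT06} substitution may be applied to the premises, which thus act as axiom schemes. This is the special case in which $\Gamma$ is closed under substitution. Necessitation is applied to premises in the infinitary system of \cite{HT06} but not in the finitely-valued ones. We treat both options, each with the semantic consequence that corresponds to it.

The systems are sound. Indeed, at a world $w$ of an $\luk_n$-valued model, $\Val(\cdot,w)$ is an $\luk_n$-valued assignment, so $w$ satisfies the $\luk_n$-tautologies. It satisfies $\ax{K}$ because, for each $w'\in Rw$,
\[
\Val(\square(\phi\to\psi),w)\odot\Val(\square\phi,w)\leq\Val(\phi\to\psi,w')\odot\Val(\phi,w')\leq\Val(\psi,w').
\]
It satisfies $\ax{D}$, $\ax{S}$ and also $(\mathrm{A}_m)$, because \eqref{eq:inf} holds for $d$, $s$ and $x\mapsto x\oplus x^m$. Necessitation preserves truth in a model, and \emph{modus ponens} preserves satisfaction at a world. So does $\ax{Inf}$: if $x<1$, then $x\oplus x^m=x$ for large $m$.

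For the converse we use one more consequence of Lemma \ref{lem:compact}. It is the logical form of a well-known property of the radical of an MV-algebra \cite[Proposition 3.6.4]{CDM}.

\begin{lem}\label{lem:one}
Let $\Sigma$ be a theory. If $v(\phi)=1$ for all $v\in W_\Sigma$, then $\phi\oplus\phi^m\in\Sigma$ for all $m\geq1$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:compact}, $d^j(\phi^{m+1})\in\Sigma$ for some $j$. For every $x\in[0,1]$, either $x^{m+1}=0$ or $x\oplus x^m=1$, since $x^{m+1}=\max(0,x+x^m-1)$. Hence $d^j(\phi^{m+1})\to(\phi\oplus\phi^m)$ is a tautology.
\end{proof}

\subsection{The finitely-valued systems}

\begin{lem}\label{lem:finite}
If $n$ is finite and the normal theory $\bL$ contains the $\luk_n$-tautologies, then $\cM_\bL$ is $\luk_n$-valued.
\end{lem}

\begin{proof}
Suppose that $v\in W_\bL$ and $\frac in<v(p)<\frac{i+1}n$ for an integer $i$. By Lemma \ref{lem:sep}, choose $\tau,\tau'\in\cT$ with
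\[
\tau(\tfrac in)=0,\quad\tau(v(p))=1,\qquad\tau'(v(p))=0,\quad\tau'(\tfrac{i+1}n)=1.
\]
By monotonicity, each $x\in\luk_n$ has $\tau(x)=0$ or $\tau'(x)=1$. So $\tau(p)\to\tau'(p)$ is an $\luk_n$-tautology to which $v$ gives the value $0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:finite}
Let $n$ be a positive integer and let $\Gamma\cup\{\phi\}\subseteq\Form$.
\begin{enumerate}
\item $\Gamma\vdash^g_n\phi$ if and only if $\phi$ is true in every $\luk_n$-valued model in which all members of $\Gamma$ are true.
\item $\Gamma\vdash^\ell_n\phi$ if and only if, in every $\luk_n$-valued model, each world that satisfies all members of $\Gamma$ satisfies $\phi$.
\end{enumerate}
\end{thm}

\begin{proof}
Soundness was checked above, so assume the semantic condition. Let $\Sigma$ be the set of formulas deducible from $\Gamma$, globally in case (1) and locally in case (2). Let $\bL$ be $\Sigma$ in case (1), and the set of theorems of $\mathsf{S}_n$ in case (2). Then $\bL$ is a normal theory, $\Sigma$ is a theory containing it, and $\cM_\bL$ is $\luk_n$-valued by Lemma \ref{lem:finite}.

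By Theorem \ref{thm:truth}, the worlds $v\in W_\Sigma$ of $\cM_\bL$ satisfy $\Gamma$, and in case (1) these are all the worlds. They therefore satisfy $\phi$, so that $v(\phi)=1$ for all $v\in W_\Sigma$, again by Theorem \ref{thm:truth}. Lemma \ref{lem:one} gives $\phi\oplus\phi^m\in\Sigma$ for all $m\geq1$.

Finally, $(\phi\oplus\phi^n)\to\phi$ is an $\luk_n$-tautology, because $x^n=0$ for all $x<1$ in $\luk_n$. Hence $\phi\in\Sigma$.
\end{proof}

\subsection{The infinitary system}

\begin{thm}\label{thm:infinite}
Both statements of Theorem \ref{thm:finite} hold for $n=\infty$.
\end{thm}

\begin{proof}
The first two paragraphs of the previous proof apply, with no need for Lemma \ref{lem:finite}. They give $\phi\oplus\phi^m\in\Sigma$ for all $m\geq1$, and then $\phi\in\Sigma$ by $\ax{Inf}$.
\end{proof}

The schemes $(\mathrm{A}_m)$ are true in all models, so by Theorems \ref{thm:finite} and \ref{thm:infinite} they are theorems of every $\mathsf{S}_n$. Adding them as axioms thus changes neither deducibility relation, and both theorems hold for the systems of \cite{HT06}. For finite $n$ this also recovers the shorter axiomatization of \cite[Proposition 6.3]{HT06}.

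\section{Conclusions}

We close with two remarks on the scope of the argument.

\begin{itemize}
\item \emph{Arbitrary algebras.} Lemma \ref{lem:compact} holds for any filter $F$ of an MV-algebra $A$, with homomorphisms $A\to[0,1]$ in place of assignments. Suppose that no $d^j(a)$ lies in $F$. Then $F\cup\{\neg a\}$ generates a proper filter, since $b\odot(\neg a)^{2^j}=0$ means $b\leq d^j(a)$. Extend it to a maximal filter. The quotient is simple, and a simple MV-algebra embeds in $[0,1]$ \cite[Theorem 3.5.1]{CDM}. This gives a homomorphism that sends $F$ to $1$ and $a$ to $0$. The proof of Theorem \ref{thm:truth} therefore applies to any MV-algebra with an operation $\square$ that satisfies $\square1=1$, $\ax{K}$, $\ax{D}$ and $\ax{S}$. In this form it does not use the completeness of propositional \L ukasiewicz logic.

\item \emph{The infinitary rule.} In the completeness proof, $\ax{Inf}$ is used only in the last step of Theorem \ref{thm:infinite}. Our argument does not decide the question, raised in \cite{HT06}, of whether this rule can be dropped for deductions without premises. Nor does it show that the schemes $(\mathrm{A}_m)$ are derivable in $\mathsf{S}_\infty$ without the rule.
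\end{itemize}

\end{document}
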